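# Optimal Collective Entanglement of Molecular Vibrations in a Driven Plasmonic Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement a shaped pump can create between the vibrations of $N$ molecules coupled to one lossy plasmonic mode, within linearized optomechanics. Let $C\propto N$ be the collective cooperativity at the peak photon number, and let $m=2\bar n+1$ be the thermal noise factor. We derive a bound valid for every pump waveform and construct chirped pumps that attain it asymptotically, which fixes the optimal logarithmic negativity at $\frac14\ln[C/(2m^3)]$. Stationary entanglement obeys a different law. For high-$Q$ vibrations, its optimum over all stable multitone pumps is $\frac3{20}\ln C+O(1)$, and an explicit frequency comb reaches this growth rate. For 100 molecules at room temperature, four tones give a stationary negativity near 1 and genuine 100-partite entanglement.

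*Introduction.*—Molecules in a plasmonic gap combine strong optomechanical coupling with vibrations that are barely excited at room temperature [1]. Huang, Lei, Agarwal, and Zhang [2] showed that a monochromatic pump entangles the collective vibrations of two groups of such molecules. Their logarithmic negativity rises roughly linearly with $N$, up to $0.018$. It disappears at thermal occupations $\bar n>0.003$, below the room-temperature value $0.01$.

Later proposals add elements to this system: a second cavity with a parametric amplifier [3], optical gain with nonreciprocal coupling [4], intermolecular hopping [5], or an amplifier with a structured reservoir [6]. Reference [4] reports survival above room temperature for $10^6$ molecules, and Ref. [5] reports a roughly threefold enhancement. The Markovian values in Ref. [6] are of order $10^{-2}$. A hybrid resonator has also been proposed for photon-vibration entanglement [7].

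In conventional optomechanics, two-tone pumping produces strong squeezing and entanglement [8,9]. Counter-rotating terms limit it in a lossy cavity, and auxiliary cavities or feedback have been proposed as remedies [10]. Squeezing by switched detuning, by unstable dynamics [11], and by numerically optimized pulses [12] is also known, as are limits on reservoir-engineered steady states [13]. To our knowledge, the optimum over pump waveforms has not been determined.

In this Letter we find this optimum for the system of Ref. [2], with no added elements and with the counter-rotating terms retained. We give matching upper and lower bounds, first for entanglement at a chosen time and then for entanglement maintained at all times.

*Driven molecular model and variance equation.*—We take ($\hbar=1$)

$$H=\omega_pa^\dagger a+\sum_{j=1}^N\left[\omega b_j^\dagger b_j+g_ja^\dagger a(b_j+b_j^\dagger)\right]+\left[\Omega(t)a^\dagger+{\rm H.c.}\right].\tag{1}$$

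The plasmon $a$ decays at amplitude rate $\kappa$ into vacuum. Each vibration $b_j$ decays at rate $\gamma$ into its own bath of occupation $\bar n$. The system starts in equilibrium with these baths. Only the bright mode $B=\sum_jg_jb_j/g_N$, with $g_N^2=\sum_jg_j^2$, couples to light. The other $N-1$ modes stay thermal and uncorrelated.

Any smooth intracavity amplitude $\alpha(t)$ that starts from zero can be produced. Given $\alpha$, solve $\langle\dot B\rangle=-(i\omega+\gamma)\langle B\rangle-ig_N|\alpha|^2$ and set $\dot\phi=\omega_p+2g_N{\rm Re}\langle B\rangle$. The pump $\Omega=i(\dot\alpha+\kappa\alpha)e^{-i\phi}$ then gives $\langle a\rangle=\alpha e^{-i\phi}$. In the frame rotating with $\phi$, the linearized fluctuations obey

$$\begin{aligned}\delta\dot a&=-\kappa\,\delta a-iG(\delta B+\delta B^\dagger)+\sqrt{2\kappa}\,a_{\rm in},\\ \delta\dot B&=-(i\omega+\gamma)\delta B-i(G^*\delta a+G\,\delta a^\dagger)+\sqrt{2\gamma}\,B_{\rm in},\end{aligned}\tag{2}$$

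where $G(t)=g_N\alpha(t)$. Reference [2] is the case $G\propto e^{i\Delta t}$. All our results concern Eq. (2). To compare pumps fairly we cap the photon number, $|\alpha|^2\le n_c$, and define

$$|G(t)|\le G_0=g_N\sqrt{n_c},\qquad C=\frac{G_0^2}{\kappa\gamma},\qquad m=2\bar n+1.\tag{3}$$

For equal couplings $C\propto N$.

Let $X=\delta B+\delta B^\dagger$ and $Y=i(\delta B^\dagger-\delta B)$, so that the vacuum variance is 1. Consider the observable $uX+wY-z^*\delta a-z\,\delta a^\dagger$. Let its coefficients evolve in the time $\tau$ counted backward from the observation, according to

$$u'=-\gamma u-\omega w+F,\qquad w'=\omega u-\gamma w,\qquad z'=-\kappa z+2Gw,\tag{4}$$

with $F=2\,{\rm Im}(G^*z)$. By Eq. (2), this observable then changes only through the input noises. Taking $z(0)=0$, a pump of duration $T$ therefore gives

$$\begin{aligned}{\rm Var}[u(0)X+w(0)Y]={}&\int_0^T\left[2\gamma m(u^2+w^2)+2\kappa|z|^2\right]d\tau\\&+\left[m(u^2+w^2)+|z|^2\right]_{\tau=T}.\end{aligned}\tag{5}$$

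We write $s$ for the smallest quadrature variance of $B$, which is the minimum of Eq. (5) over $u(0)^2+w(0)^2=1$.

This number controls the entanglement, as in passive linear optics [14]. Between any two disjoint groups of molecules, the logarithmic negativity [15] is at most

$$E=\max\left[0,-\tfrac12\ln(ms)\right].\tag{6}$$

Equality holds when each group carries half of $g_N^2$ (Sec. S1). We assume that such a cut exists, as it does for an even number of equally coupled molecules.

For equal couplings, every bipartition is entangled if

$$ms<1\qquad\text{and}\qquad s(m^2-1)<\frac{4(N-1)}{N^2}(m-s).\tag{7}$$

A finite-mode Gaussian state that is entangled across every bipartition is not a mixture of biseparable states [16]. Equation (7) thus certifies genuine $N$-partite entanglement.

*Generating maximal vibration-vibration entanglement.*—Equation (5) contains a tradeoff. Thermal noise is suppressed only if $F$ removes $(u,w)$ quickly. Since $|F|\le2G_0|z|$, doing so admits optical noise at a rate of at least $F^2/(2\gamma C)$. Balancing the two (Sec. S2) gives, for every pump and at every time,

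$$s\ge\frac{2m}{1+\sqrt{1+4mC}}.\tag{8}$$

The linear growth with $N$ seen in Ref. [2] therefore cannot continue.

Phase modulation alone comes close to this bound. Choose a rate $\mu>0$ and define

$$\lambda=\gamma+\mu,\quad h=\kappa-\gamma-2\mu,\quad \nu^2=\omega^2-\mu^2-2\mu h,\quad \frac{\beta}{1+\beta^2}=\frac{\mu(\omega^2+h^2)}{2\omega G_0^2},\tag{9}$$

with $\mu$ small enough that $\nu>0$ and a root $\beta\ge1$ exist. The chirp

$$G=G_0\exp\left\{-i\beta\left[(\kappa-\lambda)\tau+\ln|\sin\nu\tau|\right]\right\}\tag{10}$$

has constant photon number, and Eq. (4) then has a closed-form solution (Sec. S3). When $T$ is a multiple of $\pi/\nu$, it yields $s\le s_*+(m-s_*)e^{-2\lambda T}$, where

$$s_*=\frac{\gamma m\left[W+\omega^2+(2\lambda-\gamma)^2\right]}{2\lambda W}+\frac{\kappa\mu\omega}{\beta\lambda W},\qquad W=\lambda^2+\nu^2.\tag{11}$$

This result needs neither weak coupling nor resolved sidebands. Smooth pumps approximate it arbitrarily well.

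A refined bound and a refined chirp close the remaining gap (Secs. S2 and S3). Fix $\kappa/\omega$ and $m$, and let $C\to\infty$ with $\gamma\sqrt C/\omega\to0$. The supremum over all waveforms and durations is then

$$\boxed{E_{\max}=\frac14\ln\frac{C}{2m^3}+o(1).}\tag{12}$$

The corresponding variance is $\sqrt{2m/C}$. The scaling $C^{-1/2}$ is familiar from ideal two-tone pumping with $\kappa/\omega\to0$ [8], which gives $2\sqrt{m/C}$ under the cap (3). Equation (12) improves the constant, holds at any fixed $\kappa/\omega$, and shows that no waveform does better.

*Generating stationary vibration-vibration entanglement.*—A steady state must also keep the antisqueezed quadrature bounded. We consider all finite sums of tones, $2G=\sum_ja_je^{in_j\nu t}$, with real $n_j$ and with $\nu$ now a free frequency near $\omega$. The high-$Q$ limit is $\gamma/\omega\to0$ at fixed $\kappa/\omega$, $m$, $C$, $n_j$, $a_j/\sqrt{\kappa\gamma}$, and $(\nu-\omega)/\gamma$.

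We call a pump stable if the eigenvalues of its averaged drift matrix, Eq. (S7), have negative real parts. The long-time value of $s$ is then constant up to $O(\gamma/\omega)$. In this limit a single tone leaves $B$ thermal and creates no entanglement between molecules (Sec. S4).

Our pump is a comb of $2K$ tones,

$$2G(t)=\sum_{k=1}^Kc_k\cos[(2k-1)\nu t]+ixc_1\sin\nu t,\qquad 0<x\le1.\tag{13}$$

Its real part peaks whenever the squeezed quadrature coincides with the displacement, as in stroboscopic backaction evasion [17]. Its small imaginary part damps both quadratures. Define

$$\ell_k=\frac{\kappa^2}{\kappa^2+4k^2\omega^2},\qquad \frac1\Lambda=\sum_{k=1}^K\frac1{\ell_k},\qquad \bar k=\Lambda\sum_{k=1}^K\frac k{\ell_k},$$

and choose

$$c_k=\frac{2G_0\Lambda}{\bar k}\sum_{j=k}^K\frac1{\ell_j},\qquad \nu=\omega-\frac{x\omega c_1(c_1-c_2)}{2(\kappa^2+4\omega^2)},\tag{14}$$

with $c_{K+1}=0$. This pump obeys the cap and is stable. In the high-$Q$ limit it gives (Sec. S4)

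$$s\le\frac{m\bar k^2/C+\Lambda/2+x^2(1+\ell_1/2)}{\bar k^2/C+x(1-\ell_1)}.\tag{15}$$

The case $K=1$ is the two-tone scheme [8]. Its variance saturates at $\sqrt{\ell_1(2+\ell_1)}/(1-\ell_1)$ as $C\to\infty$, so adding molecules eventually stops helping.

The comb removes this floor, because $\Lambda\le3\kappa^2/(4\omega^2K^3)$ while $\bar k\le K$. For $C\ge m$, take $K=\lceil(C/m)^{1/5}\rceil$ and $x=K^{-3/2}$. Every term in the numerator of Eq. (15) is then $O(K^{-3})$, and hence $s=O[(m/C)^{3/10}]$.

Section S5 proves that no stable multitone pump improves this exponent. The optimal stationary entanglement at large $C$ is therefore

$$\boxed{E_{\rm ss}=\frac3{20}\ln C-\frac{13}{20}\ln m+O(1),}\tag{16}$$

where the remainder is bounded in terms of $\kappa/\omega$ alone. It grows without limit with $N$ at any temperature, but more slowly than Eq. (12).

Table I evaluates these results for the parameters of Ref. [2]: $N=100$, $\omega/2\pi=30$ THz, $\kappa=\omega/3$, collective coupling $G_0=0.3\omega$, and $\bar n=0.01$ (312 K). All three damping rates appear in that work.

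**Table I.** Room-temperature vibration-vibration entanglement $E$. The two stationary columns evaluate the high-$Q$ formula (15). The last two columns are exact bounds at the stated $\gamma$. The inputs are listed in Sec. S6.

| $\gamma/\omega$ | $C$ | Stationary, two tones | Stationary, four tones | Chirp | Any pump |
|---|---|---|---|---|---|
| $10^{-4}$ | 2700 | 0.70 | 1.02 | $\ge1.76$ | $\le1.80$ |
| $10^{-3}$ | 270 | 0.66 | 0.73 | $\ge1.20$ | $\le1.25$ |
| $0.3$ | 0.9 | – | – | $\ge0.064$ | $\le0.21$ |

At this $\kappa$ and temperature, the two-tone scheme saturates at $E=0.70$ for any $N$. Four tones already exceed that value with 100 molecules. Equation (7) holds here for $s\le0.50$, so every protocol in the first two rows entangles all 100 molecules genuinely.

The last row uses the damping at which Ref. [2] computed vibration-vibration entanglement and found none at this temperature. There $C<1$, so the chirp can run indefinitely (Sec. S3) and reaches the quoted value once in every interval $\pi/\nu$.

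*Conclusion.*—The two protocols differ in practicality. The four tones lie about $\pm30$ and $\pm90$ THz from the plasmon, comparable to the 60 THz detuning of Ref. [2]. The chirp sweeps over frequencies of order $\beta\omega$, which in the first two rows of Table I is comparable to the optical frequency itself. In those rows it shows that the bound is nearly tight for Eq. (2), and it is not a laboratory proposal. We have not determined the additive constant in Eq. (16), nor explicit finite-$\gamma$ error bars for Eq. (15). Anharmonicity, frequency disorder, and higher plasmon modes lie outside the model.

Within the model, the dependence of vibration-vibration entanglement on ensemble size is now fixed from both sides. At a given peak photon number, the optimum grows as $\frac14\ln N$ at a chosen time and as $\frac3{20}\ln N$ in a multitone steady state, in the limits stated above. Both laws are reached by shaping the pump alone.

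---

## Supplementary Material

### S1. Derivation of the entanglement across a cut

Let one group carry a fraction $p$ of $g_N^2$ and its complement the rest. Passive transformations within each group isolate its own bright mode and leave uncorrelated thermal modes [14]. The two group modes are a beam-splitter mixture of $B$ and one thermal mode.

After a common phase rotation, $B$ has covariance $\sigma_B={\rm diag}(s,S)$, with $S\ge s$ and $sS\ge1$. The two-mode covariance then has determinant $m^2sS$ and off-diagonal block $\sqrt{p(1-p)}\,(\sigma_B-m)$. Its squared symplectic eigenvalues sum to $sS+m^2$.

Partial transposition lowers this sum by four times the determinant of the off-diagonal block. The transposed eigenvalues therefore obey

$$\tilde\nu_+^2+\tilde\nu_-^2=sS+m^2+4p(1-p)(m-s)(S-m),\qquad \tilde\nu_+^2\tilde\nu_-^2=m^2sS.\tag{S1}$$

The negativity is $\max(0,-\ln\tilde\nu_-)$. It vanishes unless $s<m<S$, and in that case it is largest at $p=1/2$, where $\tilde\nu_-^2=ms$. Discarding molecules cannot increase it. This proves Eq. (6).

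The cut is entangled whenever

$$(\tilde\nu_+^2-1)(\tilde\nu_-^2-1)=(sS-1)(m^2-1)-4p(1-p)(m-s)(S-m)$$

is negative. If $ms<1$, then $S>m$ and $sS-1<s(S-m)$. It therefore suffices that $s(m^2-1)<4p(1-p)(m-s)$. The worst cut has $p=1/N$, which gives Eq. (7).

### S2. Derivation of the bound for arbitrary pumps

We complete the square, as in linear-quadratic control. The same type of Riccati expression governs conditional variances under position measurement [18].

Write $v=(u,w)^T$ and $e_1=(1,0)^T$. Equation (4) reads $v'=A_0^Tv+Fe_1$, with

$$A_0=\begin{pmatrix}-\gamma&\omega\\-\omega&-\gamma\end{pmatrix}.$$

For a real symmetric matrix $P$, define

$$R=A_0P+PA_0^T+2\gamma m-2\gamma C\,Pe_1e_1^TP.\tag{S2}$$

Using $2\kappa|z|^2\ge F^2/(2\gamma C)$, we obtain

$$2\gamma m|v|^2+2\kappa|z|^2+(v^TPv)'\ge v^TRv+\frac{(F+2\gamma Ce_1^TPv)^2}{2\gamma C}.$$

Suppose that $R\ge0$. Then $A_0(P-m)+(P-m)A_0^T\ge0$, which implies $P\le m$ because $A_0$ is stable. Integrating the preceding inequality and inserting it in Eq. (5) gives

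$$s\ge\lambda_{\min}(P).\tag{S3}$$

This holds for every $T$, and hence also for steady states.

For $P$ equal to a number $y$ times the identity, $R=2\gamma\,{\rm diag}(m-y-Cy^2,\;m-y)$. The positive root of $y+Cy^2=m$ gives Eq. (8).

A sharper choice is

$$P_{11}=y,\qquad P_{12}=\frac\gamma\omega(y+Cy^2-m),\qquad P_{22}=y+\frac{2\gamma}\omega P_{12}(1+Cy).\tag{S4}$$

It makes $R_{11}=R_{12}=0$. The condition $R\ge0$ then reduces to

$$y+P_{22}+C(y^2+P_{12}^2)\le2m.\tag{S5}$$

Take $y=(1-\epsilon)\sqrt{2m/C}$ with $0<\epsilon<1$. In the limit of Eq. (12), both $P_{12}$ and $P_{22}-y$ are $o(y)$, and the left side of Eq. (S5) tends to $2m(1-\epsilon)^2$. Since $\epsilon$ is arbitrary, $s\ge[1-o(1)]\sqrt{2m/C}$.

### S3. Derivation of the chirped pumps

We prescribe a solution of Eq. (4) and read off the pump. Choose smooth real functions $w$ and $r$ with isolated zeros and with $r(0)=0$. Put

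$$u=\frac{w'+\gamma w}{\omega},\qquad F=\frac{[(\partial_\tau+\gamma)^2+\omega^2]w}{\omega}.$$

Suppose that $(r'+\kappa r)/w$ and $F/r$ are bounded. Between the zeros of $r$, define

$$\theta'=-\frac{Fw}{r^2},\qquad z=re^{i\theta},\qquad 2G=e^{i\theta}\left(\frac{r'+\kappa r}{w}-i\frac Fr\right).\tag{S6}$$

Substitution gives $z'+\kappa z=2Gw$ and $2\,{\rm Im}(G^*z)=F$. The function $z$ is continuous across the zeros of $r$ and has a bounded derivative, so it solves Eq. (4) throughout.

The resulting $G$ is bounded, but its phase may be singular at isolated times. Smoothing it and switching it on gradually preserve the cap and approximate $G$ in $L^1[0,T]$. By Gronwall's inequality the variance (5) converges as well.

**Constant photon number.** With the constants of Eq. (9), take

$$r=r_0e^{-\lambda\tau}\sin\nu\tau,\qquad w=\frac{\sqrt{1+\beta^2}}{2G_0}(r'+\kappa r).$$

At $q=-\lambda+i\nu$ we have

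$$[(q+\gamma)^2+\omega^2](q+\kappa)=2\mu(\mu+h-i\nu)(\mu+h+i\nu)=2\mu(\omega^2+h^2),$$

which is real. Hence $F/r=2G_0\beta/\sqrt{1+\beta^2}$. Equation (S6) then gives $|G|=G_0$ and $\theta'=-\beta(\kappa+r'/r)$. This is Eq. (10), up to an irrelevant constant phase.

Since $u(0)=hw(0)/\omega$, normalization requires $w(0)^2=\omega^2/(\omega^2+h^2)$. Each of $u$, $w$, and $r$ solves $\varphi''+2\lambda\varphi'+W\varphi=0$, for which

$$\int_0^\infty\varphi^2d\tau=\frac{\varphi(0)^2}{4\lambda}+\frac{[\varphi'(0)+2\lambda\varphi(0)]^2}{4\lambda W}.$$

At $\tau=0$ we have $F=0$, so $(u',w')=-\gamma(u,w)+\omega(-w,u)$, while $r'(0)=2G_0w(0)/\sqrt{1+\beta^2}$. Therefore

$$\int_0^\infty(u^2+w^2)d\tau=\frac{W+\omega^2+(2\lambda-\gamma)^2}{4\lambda W},\qquad \int_0^\infty r^2d\tau=\frac{\mu\omega}{2\beta\lambda W}.$$

These integrals give Eq. (11). A shift of $\tau$ by $\pi/\nu$ multiplies $(u,w,r)$ by $-e^{-\lambda\pi/\nu}$, which gives the finite-$T$ formula.

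For any pump, Eq. (4) also implies

$$\tfrac12(|v|^2+|z|^2)'\le-\gamma|v|^2-\kappa|z|^2+2G_0|v||z|.$$

The right side is negative definite when $C<1$, so the dynamics is then exponentially stable.

**Optimal constant.** Fix $0<\epsilon<1$ and a positive integer $J$ such that $\eta=\kappa/(4J\omega)$ obeys $(1-\epsilon)e^\eta<1$. Now set

$$r_0^2=\frac{2\gamma m}\kappa,\qquad \mu=(1-\epsilon)G_0r_0=(1-\epsilon)\gamma\sqrt{2mC},\qquad \lambda=\gamma+\mu,\qquad \nu^2=\omega^2+\mu^2,$$

$$w=\frac\omega\nu e^{-\lambda\tau}\cos\nu\tau,\qquad r=r_0e^{-\lambda\tau-\psi}\sin\nu\tau,\qquad \psi=\frac{\kappa-\lambda}{4J\nu}\sin4J\nu\tau.$$

Then $|v(0)|=1$ and $F=2\mu e^{-\lambda\tau}\sin\nu\tau$. In the limit of Eq. (12), $\lambda/\omega\to0$, so eventually $\lambda<\kappa$ and $|\psi|\le\eta$. Moreover,

$$r'+\kappa r=r_0e^{-\lambda\tau-\psi}\left[\nu\cos\nu\tau+2(\kappa-\lambda)\sin\nu\tau\,\sin^22J\nu\tau\right].$$

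Because $|\sin2J\nu\tau|\le2J|\cos\nu\tau|$, both ratios in Eq. (S6) are bounded, and

$$\frac{|G|^2}{G_0^2}\le e^{2\eta}\left[(1-\epsilon)^2+\frac{m\nu^2(\nu+4J\kappa)^2}{2\kappa^2\omega^2C}\right].$$

The right side is below 1 for large $C$, so the cap holds.

Finally, $|v|^2=e^{-2\lambda\tau}[1+O(\mu/\omega)]$ and $\int_0^\infty r^2d\tau\le e^{2\eta}r_0^2/(4\lambda)$. Letting $T\to\infty$ in Eq. (5) gives

$$s\le\frac{\gamma m}\lambda\left[1+e^{2\eta}+o(1)\right]\le\frac{1+o(1)}{(1-\epsilon)^3}\sqrt{\frac{2m}C}.$$

Together with Sec. S2, this proves Eq. (12).

### S4. Derivation of the stationary covariance

In this section and the next we use units with $\nu=1$, and we put $\tau=-t$ and $f(\tau)=2G$. Angle brackets denote time averages, and $\|\varphi\|^2=\langle|\varphi|^2\rangle$. Define

$$\mathcal L\varphi(\tau)=\int_0^\infty e^{-\kappa\tau'}\varphi(\tau-\tau')d\tau',\qquad z_s=\mathcal L(f\sin\tau),\qquad z_c=\mathcal L(f\cos\tau).$$

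**Averaging.** Substitute $u+iw=e^{i\tau}(\zeta_1+i\zeta_2)$ and $z=\zeta_1z_s+\zeta_2z_c+\sqrt\gamma\,y$ in Eq. (4). Since $f=O(\sqrt\gamma)$,

$$\zeta'=M(\tau)\zeta+O(\gamma|y|),\qquad y'=-\kappa y+O\big(\gamma|\zeta|+\gamma|y|\big).$$

Here $M(\tau)=O(\gamma)$ is a finite trigonometric sum. With $\delta=\nu-\omega$, its mean is

$$\bar M=\begin{pmatrix}-\gamma+\langle\cos\tau\,{\rm Im}f^*z_s\rangle&\delta+\langle\cos\tau\,{\rm Im}f^*z_c\rangle\\-\delta-\langle\sin\tau\,{\rm Im}f^*z_s\rangle&-\gamma-\langle\sin\tau\,{\rm Im}f^*z_c\rangle\end{pmatrix}.\tag{S7}$$

Let $U=O(\gamma)$ be a bounded primitive of $M-\bar M$. The standard change of variable $\zeta=(1+U)\xi$ gives $\xi'=\bar M\xi+O(\gamma^2|\xi|+\gamma|y|)$.

For a stable pump, $e^{\bar M\tau}=O(e^{-2c\gamma\tau})$ for some $c>0$. Count $\tau$ from the observation time, and let $\Xi$ be the supremum of $e^{c\gamma\tau}|\xi|$ over a finite interval. Variation of constants gives

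$$|y|=O\big(e^{-\kappa\tau/2}+\gamma\Xi e^{-c\gamma\tau}\big),\qquad |\xi-e^{\bar M\tau}\xi(0)|=O\big(\gamma(1+\Xi)e^{-c\gamma\tau}\big).$$

For small $\gamma$, the second estimate bounds $\Xi$ independently of the interval. The full system is therefore exponentially stable.

Insert these estimates in Eq. (5) with $T=\infty$. The terms containing $y$, $U$, or the error in $\xi$ contribute $O(\gamma)$. So do the oscillating terms, after one integration by parts. The variance is thus $\zeta(0)^T\sigma\zeta(0)+O(\gamma)$, uniformly in the observation time, where

$$\bar M^T\sigma+\sigma\bar M+2D=0,\qquad D=\gamma m+\kappa\,{\rm Re}\begin{pmatrix}\|z_s\|^2&\langle z_s^*z_c\rangle\\\langle z_c^*z_s\rangle&\|z_c\|^2\end{pmatrix}.\tag{S8}$$

Hence $s\to\lambda_{\min}(\sigma)$.

For a single tone, a shift of $\tau$ only rephases $f$, while it rotates $\zeta$. The matrix $\sigma$ is then rotation invariant, so $s=S\ge1$ and $E=0$.

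**The comb.** Here $f=f_1-if_2$, with $f_1=\sum_kc_k\cos(2k-1)\tau$ and $f_2=xc_1\sin\tau$. The cap holds because

$$|f|\le|c_1\cos\tau-ixc_1\sin\tau|+\sum_{k\ge2}c_k\le\sum_kc_k=2G_0.$$

The required products are

$$f_1\sin\tau=\sum_k\frac{c_k-c_{k+1}}2\sin2k\tau,\qquad f_1\cos\tau=\frac{c_1}2+\sum_k\frac{c_k+c_{k+1}}2\cos2k\tau,$$

$$f_2\sin\tau=\frac{xc_1}2(1-\cos2\tau),\qquad f_2\cos\tau=\frac{xc_1}2\sin2\tau.$$

On the harmonic $2k$, the operator $\mathcal L$ acts as $(\kappa-\partial_\tau)/(\kappa^2+4k^2)$. Substitution in Eqs. (S7) and (S8) yields

$$\bar M_{11}=\bar M_{22}=-\gamma-\frac{xc_1^2(1-\ell_1)}{4\kappa},\qquad \bar M_{21}=-\delta-\frac{xc_1(c_1-c_2)}{2(\kappa^2+4)},$$

$$D_{11}=\gamma m+\frac1{8\kappa}\sum_k\ell_k(c_k-c_{k+1})^2+\frac{x^2c_1^2}{4\kappa}\left(1+\frac{\ell_1}2\right).$$

The frequency in Eq. (14) makes $\bar M_{21}/\gamma$ vanish in the limit. The drift is then triangular with negative diagonal, so it is stable, and $s\le\sigma_{11}=-D_{11}/\bar M_{11}$.

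The amplitudes in Eq. (14) obey $c_k-c_{k+1}=c_1\Lambda/\ell_k$, so the sum in $D_{11}$ equals $c_1^2\Lambda$. With $c_1^2/(4\kappa\gamma)=C/\bar k^2$, Eq. (15) follows. For $K=1$ one also finds $\bar M_{12}=D_{12}=0$ and $D_{22}\ge D_{11}$, so Eq. (15) is then an equality.

### S5. Derivation of the bound for stationary entanglement

Take any stable multitone pump. Shift $\tau$ so that $\sigma={\rm diag}(s,S)$. Equation (S8) gives $D_{11}=-s\bar M_{11}$ and $\bar M_{22}<0$. Hence $1/s\le-{\rm tr}\bar M/D_{11}$.

Insert $f\sin\tau=z_s'+\kappa z_s$ and $f\cos\tau=z_c'+\kappa z_c$ in Eq. (S7). The derivative terms in the trace form a total derivative and average to zero, which leaves ${\rm tr}\bar M=-2\gamma+2\kappa\,{\rm Im}\langle z_c^*z_s\rangle$. Therefore

$$\frac1s\le\frac{2\gamma+2\kappa\|z_s\|\|z_c\|}{\gamma m+\kappa\|z_s\|^2}.\tag{S9}$$

Strong squeezing thus needs $z_s$ to be small and $z_c$ to be large. Both arise from the same waveform, which limits how different they can be.

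To quantify this, let $0<d\le1$ and define

$$\chi=\frac{\sin\tau\cos\tau}{\sin^2\tau+d^2},\qquad \rho=\frac{d^2\cos\tau}{\sin^2\tau+d^2}.$$

Since $\cos\tau=\chi\sin\tau+\rho$, we have $f\cos\tau=(\partial_\tau+\kappa)(\chi z_s)-\chi'z_s+f\rho$. Applying $\mathcal L$ gives

$$z_c=\chi z_s-\mathcal L(\chi'z_s)+\mathcal L(f\rho).\tag{S10}$$

Direct calculation shows that

$$|\chi|\le\frac1{2d},\qquad |\chi'|=\frac{|d^2\cos2\tau-\sin^2\tau|}{(\sin^2\tau+d^2)^2}\le\frac1{\sin^2\tau+d^2},$$

$$\int_0^\pi\chi'^2d\tau\le\frac{\pi(1+2d^2)}{2d^3(1+d^2)^{3/2}}\le\frac\pi{d^3},\qquad \int_0^\pi|\rho|\,d\tau=2d\arctan\frac1d\le\pi d.$$

A nonnegative $\pi$-periodic function $\varphi$ satisfies $\mathcal L\varphi\le(\Theta/\pi)\int_0^\pi\varphi\,d\tau$, where $\Theta=\pi/(1-e^{-\pi\kappa})$. The Cauchy–Schwarz inequality gives $|\mathcal L(\chi'z_s)|^2\le\mathcal L(\chi'^2)\,\mathcal L(|z_s|^2)$, and $\langle\mathcal L(|z_s|^2)\rangle=\|z_s\|^2/\kappa$. Equation (S10) then implies

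$$\|z_c\|\le\left(\frac1{2d}+\sqrt{\frac\Theta{\kappa d^3}}\right)\|z_s\|+2G_0\Theta d.\tag{S11}$$

For a nonzero pump, $\varepsilon=\kappa\|z_s\|/(2G_0)$ lies in $(0,1]$. Choosing $d=\varepsilon^{2/5}$ gives

$$\|z_c\|\le c_\kappa\frac{2G_0}\kappa\varepsilon^{2/5},\qquad c_\kappa=\frac12+\sqrt{\frac\Theta\kappa}+\kappa\Theta.$$

With $Z=4C\varepsilon^2$, Eq. (S9) becomes

$$\frac1s\le\frac{2+2c_\kappa(4C)^{3/10}Z^{7/10}}{m+Z}\le\frac2m+2c_\kappa\left(\frac{4C}m\right)^{3/10},\tag{S12}$$

where the last step uses $m^{3/10}Z^{7/10}\le m+Z$. For $C\ge m$, the variance $s$ is therefore at least $(m/C)^{3/10}$ times a constant that depends only on $\kappa/\omega$. Together with the comb, this proves Eq. (16).

### S6. Evaluation of Table I

All entries follow from the formulas above with $m=1.02$ and $\ell_k^{-1}=1+36k^2$. For $K=2$ this gives $\Lambda=1/182$ and $\bar k=327/182$.

| Quantity | $\gamma/\omega=10^{-4}$ | $\gamma/\omega=10^{-3}$ | $\gamma/\omega=0.3$ |
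|---|---|---|---|
| $K=1$: $x$; Eq. (15) | 0.12; 0.243 | 0.13; 0.264 | – |
| $K=2$: $x$; Eq. (15) | 0.06; 0.128 | 0.11; 0.229 | – |
| Chirp: $\mu/\omega$; $\beta$ | 0.007; 23.29 | 0.021; 7.776 | 0.085; 1.323 |
| Chirp: $s_*$ | 0.0286 | 0.0881 | 0.862 |
| $y$ in Eq. (S4) | 0.027 | 0.083 | – |
| Lower bound on $s$ | 0.0269 | 0.0820 | 0.645 |

Both values of $y$ satisfy Eq. (S5), and they give $s\ge y-P_{12}$. The last lower bound is Eq. (8).
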